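\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,theorem}

\def\Z{{\mathbb{Z}}}
\def\R{{\mathbb{R}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\F{{\mathcal{F}}}
\def\G{{\mathcal{G}}}
\def\bP{{\mathbf{P}}}
\def\bx{{\mathbf{x}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}
\newcommand{\pr}[2]{\langle #1,\,#2\rangle}
\newenvironment{pf}[1][Proof]{\noindent\textbf{#1.}\ }{\hfill$\square$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
{\theorembodyfont{\rmfamily}\newtheorem{example}[theorem]{Example}}

\title{A duality for the primitive derivation and the\\
Hodge decomposition of logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abe and Terao extended K.~Saito's Hodge decomposition to all invariant
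logarithmic $1$-forms of an irreducible Coxeter arrangement, and
identified the resulting filtration with the pole-order filtration.
We give a short proof which uses only textbook facts on basic invariants
and Coxeter elements. Apply the $k$-th and the $(-k)$-th powers of the
primitive derivation to the Euler form. Schur's lemma and the Leibniz
rule show that the two Jacobian matrices are inverse transposes up to
sign. All the required bases then appear in dual pairs.
\end{abstract}

\section{Introduction and main results}

Throughout, $W$ is a finite group generated by orthogonal reflections of
an $\ell$-dimensional Euclidean space $V$, and the action is irreducible.
Its reflecting hyperplanes form the \textbf{Coxeter arrangement} $\A$.
Write each $H\in\A$ as the kernel of a linear form $\alpha_H$ of length
one, and put $Q:=\prod_{H\in\A}\alpha_H$. We denote by $S$ the ring of
polynomial functions on $V$, by $F$ its field of fractions, and by
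$\Omega_S\subset\Omega_F$ the spaces of polynomial and of rational
$1$-forms. In orthonormal coordinates $x_1,\dots,x_\ell$, the metric gives
the pairing $\pr{\sum f_i\,dx_i}{\sum g_i\,dx_i}=\sum f_ig_i$.

For $f\in F$, let $\ord_H f$ be the order of vanishing along $H$, with
$\ord_H0=+\infty$. For $m\in\Z$, the module $\Omega(\A,m)$ of
\textbf{logarithmic $1$-forms} consists of the forms $\omega$ with
coefficients in $S[1/Q]$ such that, for every $H\in\A$,
\[
\ord_H\pr{\omega}{d\alpha_H}\ge -m,\qquad
\ord_H\pr{\omega}{d\beta}\ge 0\quad(\beta\in V^*,\ \beta\perp\alpha_H).
\]
This description follows \cite{A,AT2,ARSY}. For $m\ge0$ it is Ziegler's
condition \cite{Z} that $Q^m\omega$ and all
$(Q/\alpha_H)^m d\alpha_H\wedge\omega$ be regular, as one sees by taking
$x_1=\alpha_H$. Put $\Omega(\A,\infty):=\bigcup_m\Omega(\A,m)$.

By Chevalley's theorem, $R:=S^W=\R[P_1,\dots,P_\ell]$ for algebraically
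independent homogeneous polynomials $P_j$, which we arrange by increasing
degree. The derivations $\partial_{P_j}:=\partial/\partial P_j$ extend
uniquely to $F$. The last one, $D:=\partial_{P_\ell}$, is the
\textbf{primitive derivation}. It annihilates
$T:=\R[P_1,\dots,P_{\ell-1}]$. For any $\xi$ in the space $\Der_F$ of
$\R$-linear derivations of $F$, set
\[
\nabla_\xi\Bigl(\sum f_i\,dx_i\Bigr):=\sum \xi(f_i)\,dx_i .
\]
Our purpose is to give a simple proof of the following two theorems of
Abe and Terao \cite[Theorems 1.1 and 1.2]{AT1}.

\begin{theorem}\label{main1}
There is exactly one family of forms
$\omega_j^{(2k+1)}\in\Omega(\A,\infty)^W$ $(k\in\Z,\ 1\le j\le\ell)$ with
$\omega_j^{(1)}=dP_j$ and
$\nabla_D\,\omega_j^{(2k+1)}=\omega_j^{(2k-1)}$.
The sets $\B_k:=\{\omega_j^{(2k+1)}\}_{1\le j\le\ell}$ have the following
properties for all $k\in\Z$.

(1) $\B_{-k}$ is an $S$-basis of $\Omega(\A,2k-1)$ and an $R$-basis of
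$\Omega(\A,2k-1)^W$.

(2) $\bigcup_{p\ge-k}\B_p$ is a $T$-basis of $\Omega(\A,2k-1)^W$.

(3) $\bigcup_{p\in\Z}\B_p$ is a $T$-basis of $\Omega(\A,\infty)^W$.
\end{theorem}

\begin{theorem}\label{main2}
(1) $\nabla_D$ maps $\Omega(\A,\infty)^W$ bijectively and $T$-linearly
onto itself.

(2) With $\F_k:=\nabla_D^{-k}\bigl(\bigoplus_j T\,dP_j\bigr)$, one has
$\Omega(\A,\infty)^W=\bigoplus_{k\in\Z}\F_k$.

(3) $\Omega(\A,2k-1)^W=\bigoplus_{p\ge-k}\F_p$ for all $k\in\Z$.
\end{theorem}

In \cite{AT1} the forms $\omega_j^{(m)}$ are introduced by explicit
matrices, and $\Omega(\A,m)$ for $m<0$ is defined as a span of such forms.
We check in Section \ref{sec4} that these are the same forms and the same
modules as ours.

From now on we identify $\Omega_F$ with $\Der_F$ by the metric. Thus
$dx_i=\partial_{x_i}$ and $\theta(f)=\pr{\theta}{df}$. Let
$E:=\sum x_i\,dx_i$ be the \textbf{Euler form}. We construct the forms
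$\zeta_k=\nabla_D^{-k}E$ $(k\in\Z)$ at an early stage, and deduce both
theorems from one identity.

\begin{theorem}\label{duality}
For all $k\in\Z$ and $\xi,\eta\in\Der_F$,
\[
\pr{\nabla_\xi\zeta_k}{\nabla_\eta\zeta_{-k}}=(-1)^k\pr{\xi}{\eta}.
\]
\end{theorem}

We now compare this with earlier work. The polynomial part of the
decomposition is K.~Saito's \textbf{Hodge decomposition} \cite{Sa}, and
Terao \cite{T2} related it to contact orders. The proof in \cite{AT1}
rests on recursions for two infinite families of matrices. It imports from
\cite{T1,T2} the invertibility of matrices $B^{(k)}$ over $T$ and the
value of the Jacobian determinant of $D^k(x_1),\dots,D^k(x_\ell)$, and it
applies the Saito--Ziegler criterion. Abe, R\"ohrle, Stump and Yoshinaga
\cite{ARSY} simplified the argument and extended it to well-generated
complex reflection groups. Their starting point is the existence of flat
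invariants, together with the formula of \cite{HMRS} for $\nabla_D$ in
these coordinates. We treat only real groups, but we need none of these
inputs: no flat coordinates, no matrix recursion, no freeness criterion,
and no previously known case of the theorems.

Several of our ingredients are due to others, although we prove all of
them. Lemma \ref{saito} is Saito's argument with the Coxeter element
\cite{Sa}. The fields $\zeta_k$ and the maps
$\xi\mapsto\nabla_\xi\zeta_k$ come from Yoshinaga \cite{Y}, and were
developed in \cite{AY,Wa}. The order estimates of Lemma \ref{order} go
back to \cite{Y,AT2}. Poincar\'e series and the commutation of $\nabla_D$
with $\nabla_{\partial_{P_j}}$ are also used in \cite{AT1}. The identity
of Theorem \ref{duality} can itself be extracted from
\cite[Propositions 3.6 (2), 4.2 and 4.3]{AT1}, where it comes out of the
matrix recursions. It is similar in spirit to the pairing of twisted
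periods with opposite parameters (cf.\ \cite{Du}). What we add is a direct
proof of this identity in a few lines, and the observation that the
theorems follow from it.

Section \ref{sec2} contains the proofs of the three theorems.
Section \ref{sec3} records the consequences for derivations, and
Section \ref{sec4} recovers the explicit formulas.

\section{Construction of dual bases}\label{sec2}

Put $m_j:=\deg P_j-1$ and $h:=\deg P_\ell$, and write $\doteq$ for
equality up to a factor in $\R^\times$. Apart from Chevalley's theorem, we
quote only the following facts (\cite[Ch.~V, \S\S5--6]{B},
\cite[Ch.~3]{H}).
\begin{itemize}
\item[(F1)] The matrix $J(\bP):=[\partial P_j/\partial x_i]$ has
determinant $\doteq Q$.
\item[(F2)] $0<m_j<h$ and $m_j+m_{\ell+1-j}=h$ for all $j$, and
$\deg P_j<h$ for $j<\ell$. In particular $\deg Q=\sum m_j=\ell h/2$.
\item[(F3)] A Coxeter element of $W$ has an eigenvector
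$z\in V\otimes\mathbb C$ with eigenvalue $e^{2\pi\sqrt{-1}/h}$ such that
$Q(z)\ne0$.
\end{itemize}

The degree of a homogeneous form is the common degree of its coefficients
with respect to $dx_1,\dots,dx_\ell$. Thus $\deg dP_j=m_j$ and
$\deg\partial_{P_j}=-m_j$. The operator $\nabla_D$ is $T$-linear, commutes
with $W$, and lowers degrees by $h$. We index by order of vanishing:
\[
L(m):=\Omega(\A,-m),\qquad M_k:=L(2k+1)^W,\qquad
M:=\bigcup_{k\in\Z}M_k=\Omega(\A,\infty)^W .
\]
When one hyperplane $H$ is under discussion, we take orthonormal
coordinates with $x_1=\alpha_H$. The conditions at $H$ for
$\theta\in L(m)$ then read
\[
\ord_H\theta(x_1)\ge m,\qquad \ord_H\theta(x_i)\ge0\quad(i\ge2).
\]
Note that $L(0)=\Omega_S$.

\begin{lemma}\label{basic}
(1) If $\theta\in\Omega_F$ is $W$-invariant, then $\theta(x_1)$ is zero or
has odd order along $H$, and each $\theta(x_i)$ with $i\ge2$ is zero or
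has even order. Hence $L(2k)^W=M_k$.

(2) $\pr{L(m)}{L(-m)}\subseteq S$.

(3) Suppose that $\theta_1,\dots,\theta_\ell\in L(m)$ and
$\eta_1,\dots,\eta_\ell\in L(-m)$ satisfy
$\pr{\theta_i}{\eta_j}=\varepsilon\delta_{ij}$ with $\varepsilon=\pm1$.
Then the $\theta_i$ form an $S$-basis of $L(m)$. If all $\theta_i,\eta_i$
are $W$-invariant, the $\theta_i$ also form an $R$-basis of $L(m)^W$.
\end{lemma}

\begin{pf}
(1) Invariance under the reflection in $H$ says that $\theta(x_1)$ is an
odd function of $x_1$, and that the other $\theta(x_i)$ are even
functions of $x_1$.

(2) The function $\sum_i\theta(x_i)\eta(x_i)$ lies in $S[1/Q]$ and has no
pole along any $H$.

(3) The $\theta_i$ form an $F$-basis of $\Omega_F$, and
$\theta=\varepsilon\sum_i\pr{\theta}{\eta_i}\theta_i$ for every $\theta$.
If $\theta\in L(m)$, the coefficients lie in $S$ by (2). If $\theta$ and
the $\eta_i$ are invariant, so are the coefficients.
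\end{pf}

We have $dP_j\in L(0)^W=M_0$. By (F1) and Cramer's rule, the invariant
field $\partial_{P_j}$ lies in $Q^{-1}\Omega_S$, so Lemma \ref{basic} (1)
gives $\partial_{P_j}\in M_{-1}$. Since
$\pr{\partial_{P_i}}{dP_j}=\delta_{ij}$, Lemma \ref{basic} (3) yields
\begin{equation}\label{start}
M_0=\bigoplus_j R\,dP_j,\qquad M_{-1}=\bigoplus_j R\,\partial_{P_j}.
\end{equation}
Put $N:=\bigoplus_j T\,\partial_{P_j}$.

\begin{lemma}\label{saito}
(1) $M_{-1}=N\oplus M_0$.

(2) $\ord_HD(\alpha_H)=-1$ for every $H\in\A$.
\end{lemma}

\begin{pf}
The entries of $G:=[\pr{dP_i}{dP_j}]$ are invariants of degree less than
$2h$. So $G=P_\ell G_1+G_0$ with matrices $G_0,G_1$ over $T$. By (F1) and
(F2),
\[
Q^2\doteq\det G=\sum_{n=0}^{\ell}t_nP_\ell^{\,n},
\]
where $t_n\in T$ is homogeneous of degree $(\ell-n)h$, and
$t_\ell=\det G_1$. For $z$ as in (F3), invariance gives
$P_j(z)=e^{2\pi\sqrt{-1}\deg P_j/h}P_j(z)$. Thus $P_j(z)=0$ for $j<\ell$,
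and $t_n(z)=0$ for $n<\ell$. As $Q(z)\neq0$, we get
$t_\ell\in\R^\times$.

(1) The leading coefficient $G_1$ of $G$ is invertible over $T$. Division
with remainder in the variable $P_\ell$ therefore gives
$R^\ell=T^\ell\oplus GR^\ell$. This is the assertion, by \eqref{start} and
$dP_j=\sum_i\pr{dP_i}{dP_j}\partial_{P_i}$.

(2) Otherwise $\ord_HD(x_1)\ge1$ by Lemma \ref{basic} (1), while
$\ord_HD(x_i)\ge0$ for $i\ge2$. Then $D$ preserves the local ring
$S_{(x_1)}$ and its maximal ideal. This is impossible, because $Q^2$ lies
in that ideal and $D^\ell(Q^2)\doteq t_\ell$ is a unit.
\end{pf}

\begin{lemma}\label{order}
Let $\theta\in M_k$.

(1) If $\xi\in L(e)$ with $e\in\{-1,0,1\}$, then
$\nabla_\xi\theta\in L(2k+e)$. In particular $\nabla_D\theta\in M_{k-1}$.

(2) $\ord_H(\nabla_D\theta)(\alpha_H)=\ord_H\theta(\alpha_H)-2$ for every
$H\in\A$.

(3) $\nabla_D$ is injective on $M$.
\end{lemma}

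\begin{pf}
The coefficients $\xi(\theta(x_i))$ of $\nabla_\xi\theta$ lie in $S[1/Q]$.
Fix $H$, and for $f\in F$ write
\begin{equation}\label{chain}
\xi(f)=\xi(x_1)\,\partial_{x_1}f+\sum_{i\ge2}\xi(x_i)\,\partial_{x_i}f .
\end{equation}
The sum over $i\ge2$ has order at least $\ord_Hf$.

(1) For $f=\theta(x_1)$, the first term of \eqref{chain} has order at
least $e+2k$, and the sum has order at least $2k+1\ge 2k+e$. For
$f=\theta(x_i)$ with $i\ge2$, the function $\partial_{x_1}f$ is regular
along $H$ and odd in $x_1$, so it vanishes on $H$. Hence
$\ord_H\xi(f)\ge0$.

(2) Take $\xi=D$ and $f=\theta(x_1)$. We may assume $f\ne0$. Then
$\ord_Hf$ is odd, hence nonzero, so
$\ord_H\partial_{x_1}f=\ord_Hf-1$. By Lemma \ref{saito} (2), the first
term of \eqref{chain} has order exactly $\ord_Hf-2$.

(3) If $\nabla_D\theta=0$, then $\theta(\alpha_H)=0$ for all $H$ by (2).
The $\alpha_H$ span $V^*$, so $\theta=0$.
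\end{pf}

Consider the following statement:
\begin{center}
$(*)_k$\quad $M_k$ has a homogeneous $R$-basis of degrees
$kh+m_1,\dots,kh+m_\ell$.
\end{center}

\begin{lemma}\label{count}
If $(*)_k$ and $(*)_{k-1}$ hold, then $\nabla_D:M_k\to M_{k-1}$ is
bijective.
\end{lemma}

\begin{pf}
For each $d$, the map sends the degree $d$ part of $M_k$ injectively into
the degree $d-h$ part of $M_{k-1}$. These spaces have the same finite
dimension.
\end{pf}

By \eqref{start} and $-m_j=-h+m_{\ell+1-j}$, both $(*)_0$ and $(*)_{-1}$
hold. So $\nabla_D:M_0\to M_{-1}$ is bijective. This is enough to
construct homogeneous forms $\zeta_k$ $(k\in\Z)$ with
\begin{equation}\label{zeta}
\zeta_0=E,\qquad \nabla_D\zeta_k=\zeta_{k-1},\qquad \zeta_k\in M_k,\qquad
\deg\zeta_k=kh+1 .
\end{equation}
Indeed, $E\in M_0$, and for negative indices we apply $\nabla_D$
repeatedly. Suppose that $\zeta_k$ is given with $k\ge0$. Since
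$\zeta_k\in M_k\subseteq M_{-1}$, it has a homogeneous preimage
$\zeta_{k+1}\in M_0$. This preimage lies in $M_{k+1}$ by
Lemma \ref{order} (2).

\medskip

\begin{pf}[Proof of Theorem \ref{duality}]
Let $u,v\in V$, regarded as constant vector fields. By
Lemma \ref{order} (1), we have $\nabla_u\zeta_k\in L(2k)$ and
$\nabla_v\zeta_{-k}\in L(-2k)$. Their degrees are $kh$ and $-kh$. So their
pairing is a polynomial of degree zero, and
$(u,v)\mapsto\pr{\nabla_u\zeta_k}{\nabla_v\zeta_{-k}}$ is a $W$-invariant
real bilinear form on $V$. By Schur's lemma it is a constant multiple of
the inner product. (An endomorphism commuting with $W$ preserves the line
$H^\perp$, so it has a real eigenvalue and is scalar.) By
$F$-bilinearity, there is thus $c_k\in\R$ with
\begin{equation}\label{schur}
\pr{\nabla_\xi\zeta_k}{\nabla_\eta\zeta_{-k}}=c_k\pr{\xi}{\eta}
\qquad(\xi,\eta\in\Der_F).
\end{equation}

Next, $\pr{\zeta_k}{\zeta_{-k-1}}$ is a polynomial by
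Lemma \ref{basic} (2). It is homogeneous of degree $2-h\le0$, hence
constant. Apply $D$ to it, and use \eqref{schur} with $\xi=\eta=D$ for the
indices $k$ and $k+1$:
\[
0=\pr{\zeta_{k-1}}{\zeta_{-k-1}}+\pr{\zeta_k}{\zeta_{-k-2}}
=(c_k+c_{k+1})\pr{D}{D}.
\]
Here $\pr{D}{D}=\sum_iD(x_i)^2\ne0$, as we work over $\R$. So
$c_{k+1}=-c_k$. Finally $c_0=1$, because $\nabla_\xi E=\xi$.
\end{pf}

\begin{prop}\label{bases}
For every $k\in\Z$, the forms $\nabla_{\partial_{P_j}}\zeta_{k+1}$
$(1\le j\le\ell)$ are an $S$-basis of $L(2k+1)$ and an $R$-basis of $M_k$.
In particular $(*)_k$ holds.
\end{prop}

\begin{pf}
By Lemma \ref{order} (1), the invariant forms
$\nabla_{\partial_{P_i}}\zeta_{k+1}$ and $\nabla_{dP_j}\zeta_{-k-1}$ lie
in $L(2k+1)$ and $L(-2k-1)$ respectively. By Theorem \ref{duality}, their
pairing is $(-1)^{k+1}\delta_{ij}$. So Lemma \ref{basic} (3) applies. The
degree of $\nabla_{\partial_{P_j}}\zeta_{k+1}$ is
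$(k+1)h-m_j=kh+m_{\ell+1-j}$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main2}]
(1) By Proposition \ref{bases} and Lemma \ref{count},
$\nabla_D:M_k\to M_{k-1}$ is bijective for every $k$. Hence it is
bijective on $M$.

(2), (3) Every homogeneous invariant of degree less than $h$ lies in $T$.
By \eqref{start} and $0<m_j<h$, it follows that $\F_0$ is the $T$-span of
the homogeneous elements of $M_0$ of degree less than $h$. Likewise, $N$
is the $T$-span of the homogeneous elements of $M_{-1}$ of negative
degree. The bijection $\nabla_D$ matches these two sets, so
\begin{equation}\label{FN}
\F_{-1}=N .
\end{equation}
Lemma \ref{saito} (1) now reads $M_{-1}=\F_{-1}\oplus M_0$. Applying
$\nabla_D^{-k-1}$ gives $M_k=\F_k\oplus M_{k+1}$ for all $k$. Therefore
\[
M_k=\F_k\oplus\dots\oplus\F_{p-1}\oplus M_p\qquad(p>k).
\]
All summands are graded, and $M_p$ is zero in degrees at most $ph$ by
$(*)_p$. Letting $p$ grow, we obtain $M_k=\bigoplus_{p\ge k}\F_p$. This is
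(3), since $\Omega(\A,2k-1)^W=M_{-k}$. Taking the union over $k$ gives
(2).
\end{pf}

\begin{pf}[Proof of Theorem \ref{main1}]
By Theorem \ref{main2} (1), the unique family is
$\omega_j^{(2k+1)}=\nabla_D^{-k}dP_j$. Thus $\B_k$ is a $T$-basis of
$\F_k$, and (2) and (3) follow from Theorem \ref{main2}.

For (1), put $\xi_j:=\nabla_D\,dP_j$. By \eqref{FN}, the $\xi_j$ form a
$T$-basis of $N$. Every $\xi\in N$ commutes with $D$, because $[D,\xi]$
annihilates all $P_i$. So the elements $\nabla_\xi\zeta_k$ of $M$ satisfy
$\nabla_D\nabla_\xi\zeta_{k+1}=\nabla_\xi\zeta_k$ and
$\nabla_\xi\zeta_0=\xi$. This means that
$\nabla_\xi\zeta_k=\nabla_D^{-k}\xi$ for all $k\in\Z$. In particular,
\begin{equation}\label{omega}
\omega_j^{(2k+1)}=\nabla_D^{-k-1}\xi_j=\nabla_{\xi_j}\zeta_{k+1}.
\end{equation}
The right side is $F$-linear in $\xi_j$. Hence $\B_k$ is obtained from the
basis of Proposition \ref{bases} by a matrix in $\mathrm{GL}_\ell(T)$.
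Replacing $k$ by $-k$ gives (1).
\end{pf}

\begin{example}
In type $B_2$, take $P_1=(x^2+y^2)/2$ and $P_2=(x^4+y^4)/4$. Then
\[
\zeta_{-1}=\frac{1}{x^2-y^2}\Bigl(\frac{dx}{x}-\frac{dy}{y}\Bigr),\qquad
\zeta_1=\frac{(x^5-5x^3y^2)\,dx+(y^5-5x^2y^3)\,dy}{15}.
\]
In accordance with Theorem \ref{duality},
\[
\pr{\nabla_{\partial_x}\zeta_1}{\nabla_{\partial_x}\zeta_{-1}}
=\frac{-(5x^2-15y^2)(3x^2-y^2)-20x^2y^2}{15(x^2-y^2)^2}=-1 .
\]
\end{example}

\section{Consequences for derivations}\label{sec3}

For $m\ge0$, our identification turns $L(m)$ into the module $D(\A,m)$ of
polynomial derivations $\theta$ with $\theta(\alpha_H)\in\alpha_H^mS$ for
all $H\in\A$. We write $D(\A,m):=L(m)$ for negative $m$ as well, and put
$\G_k:=\F_{k-1}$. By \eqref{FN}, $\G_0=\bigoplus_jT\,\partial_{P_j}$.

\begin{theorem}\label{der}
Let $k\in\Z$.

(1) $\B_k$ is an $S$-basis of $D(\A,2k+1)$, and
$\{\nabla_{\partial_{x_j}}\zeta_k\}_{1\le j\le\ell}$ is an $S$-basis of
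$D(\A,2k)$.

(2) $D(\A,2k-2)^W=D(\A,2k-1)^W=\bigoplus_{p\ge k}\G_p$.
\end{theorem}

\begin{pf}
For the even case of (1), apply Lemma \ref{basic} (3) to
$\nabla_{\partial_{x_i}}\zeta_k\in L(2k)$ and
$\nabla_{\partial_{x_j}}\zeta_{-k}\in L(-2k)$, using
Theorem \ref{duality}. The rest restates Theorem \ref{main1} (1),
Lemma \ref{basic} (1) and Theorem \ref{main2} (3).
\end{pf}

\noindent{\it Remark.}
For nonnegative multiplicities, (1) is Terao's freeness theorem \cite{T1},
and (2) contains the Hodge decomposition \cite{Sa} and the main result of
\cite{T2}. None of these was used above.

\section{Relation to the explicit bases}\label{sec4}

Let $J(D^k[\bx]):=[\partial D^k(x_j)/\partial x_i]$ for $k\ge0$, and let
$D$ act on matrices entrywise. In \cite[Definitions 2.5 and 2.7]{AT1}, the
forms $\omega_1^{(m)},\dots,\omega_\ell^{(m)}$ are defined as the entries
of $[dx_1,\dots,dx_\ell]R_m$, where
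\begin{align*}
R_{1-2k}&=D^k[J(\bP)], &
R_{2k+1}&=(-1)^{k+1}J(D^{k+1}[\bx])^{-1}D[J(\bP)],\\
R_{-2k}&=D^{k+1}[J(\bP)]\,D[J(\bP)]^{-1}, &
R_{2k}&=(-1)^kJ(D^k[\bx])^{-1}
\end{align*}
for $k\ge0$. Any basis $\bx$ of $V^*$ is allowed there. Replacing $\bx$ by
$\bx C$ with $C\in\mathrm{GL}_\ell(\R)$ changes $R_m$ into $C^{-1}R_m$ for
odd $m$, and into $C^{-1}R_mC$ for even $m$. This affects neither the odd
forms nor the span of the even ones, so we keep $\bx$ orthonormal.

\begin{prop}
The inverses above exist. For every $k\in\Z$, the entries of
$[dx_1,\dots,dx_\ell]R_{2k+1}$ are the forms $\omega_j^{(2k+1)}$ of
Theorem \ref{main1}, and the entries of $[dx_1,\dots,dx_\ell]R_{2k}$ are
the forms $\nabla_{\partial_{x_j}}\zeta_k$.
\end{prop}

\begin{pf}
Let $Z_k$ and $U_k$ be the matrices whose $j$-th columns are the
coefficients of $\nabla_{\partial_{x_j}}\zeta_k$ and of
$\omega_j^{(2k+1)}$ respectively. Both are invertible over $F$ by
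Theorem \ref{der} (1). For $k\ge0$, the definitions give
\[
U_{-k}=D^k[J(\bP)]=R_{1-2k},\qquad Z_{-k}^{\,T}=J(D^k[\bx]).
\]
Theorem \ref{duality} says that $Z_{-k}^{\,T}Z_k=(-1)^kI_\ell$, so
$Z_k=R_{2k}$ for $k\ge0$. Formula \eqref{omega} says that
$U_k=Z_{k+1}D[J(\bP)]$ for all $k\in\Z$. For $k\ge0$, this gives
$U_k=R_{2k+1}$ and $Z_{-k}=U_{-k-1}D[J(\bP)]^{-1}=R_{-2k}$.
\end{pf}

By Theorem \ref{der} (1), the forms $[dx_1,\dots,dx_\ell]R_m$ are
therefore an $S$-basis of our $\Omega(\A,-m)$ for every $m\in\Z$. So the
definition of $\Omega(\A,m)$ for $m<0$ in \cite{AT1} agrees with ours, and
Theorems \ref{main1} and \ref{main2} hold exactly as they are formulated
there.

\end{document}
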